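\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp bounds on the entropy of solenoidal attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} A Williams solenoid is the inverse limit $S$ of an expanding map of a branched $1$--manifold. We determine the least topological entropy that a homeomorphism of a manifold can have on an attractor homeomorphic, or just shape equivalent, to $S$. Apart from two cases where the answer was known, it is the logarithm of the least expansion factor of an affine homeomorphism of $S$. For the Barge--Swanson solenoid this gives $\log \frac{3+\sqrt{17}}{2}$, which answers a question of Averna, Barge and S\'anchez-Gabites.
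\end{abstract}

\maketitle

\section{Introduction}

The same compact space $S$ can appear as an attractor of many homeomorphisms, in manifolds of many dimensions. For some spaces none of these dynamical systems is simple, and one would like to know how simple they can get. Measuring complexity by the topological entropy $h$, the problem is to compute
\[e(S) := \inf \{ h(f|_K) : K \text{ is an attractor for } f \text{ and is homeomorphic to } S \},\]
where $f$ ranges over all homeomorphisms of all manifolds.

Averna, Barge and S\'anchez-Gabites (\cite{abs}) recently showed that, for attractors in smooth manifolds,
\begin{equation} \label{eq:abs} h(f|_K) \geq \frac{\log m}{r}. \end{equation}
Here $r > 0$ is the rank of the \v{C}ech cohomology group $\check{H}^1(K;\mathbb{Z})$ and $m$ is the product of certain primes, the denominators of that group. This is sharp for the $n$--adic solenoid, where $r=1$ and $m$ is the product of the primes dividing $n$. They go on to apply \eqref{eq:abs} to \emph{Williams solenoids}, the spaces that model one--dimensional hyperbolic attractors (\cite{williams1,williams2}). For the Barge--Swanson solenoid, defined by the map $a \mapsto abba$, $b \mapsto aba$ of a wedge of two circles, they obtain the bound $(\log 2)/2$ and leave open whether it is sharp (\cite[Example 6.1]{abs}).

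We shall compute $e(S)$ for this solenoid and for all other Williams solenoids. Such a space is a union of lines, called its leaves. These carry a notion of length, which the shift of $S$ multiplies by a constant $\lambda > 1$. Call a homeomorphism of $S$ \emph{affine} if it multiplies length by a constant factor.

\begin{theorem} \label{thm:intro} Let $S$ be a Williams solenoid with expansion constant $\lambda$. Assume that $S$ is not an $n$--adic solenoid and does not have the shape of a finite graph. Then among the factors of the affine homeomorphisms of $S$ there is a least one $\mu > 1$. It belongs to $\mathbb{Q}(\lambda)$, it has $\lambda$ as a power, and:
\begin{itemize}
    \item[(i)] If a homeomorphism $f$ of a manifold has an attractor $K$ with the shape of $S$, then $h(f|_K) \geq \log \mu$.
    \item[(ii)] Some homeomorphism $f$ of a sphere has an attractor $K$ homeomorphic to $S$ with $h(f|_K) = \log \mu$.
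\end{itemize}
In particular $e(S) = \log \mu$, and $e(S) = \log \lambda$ whenever $\lambda$ is not a proper power in $\mathbb{Q}(\lambda)$.
\end{theorem}

The two excluded cases were already understood. The $n$--adic solenoids have just been mentioned, and a solenoid with the shape of a graph is an attractor with stationary dynamics by a theorem of G\"unther and Segal (\cite{gunthersegal}).

For the Barge--Swanson solenoid the theorem yields
\[e(S) = \log \frac{3+\sqrt{17}}{2} \approx 1.270,\]
whereas $(\log 2)/2 \approx 0.347$. It also gives a positive, optimal bound for solenoids whose cohomology is finitely generated, about which \eqref{eq:abs} says nothing.

The difficulty in (i) is that $K$ need not contain any leaves, so at first there is nothing for $f$ to stretch. All that $f$ provides is an endomorphism of a free group. Our main step (Proposition \ref{prop:leaves}) shows that the leaves of $S$ can be read off from its shape, so that this endomorphism has to preserve them. Thus $f$ induces a self-map of $S$. The average stretch of this map is a count of edges without signs, and it bounds the entropy from below.

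The other ingredients have clear precedents. Homeomorphisms of tiling spaces were straightened to affine ones by Barge and Swanson (\cite{bargeswanson}) and Kwapisz (\cite{kwapisz}); see also \cite{schmiedingyang}. We reprove what we need of this, by the same device of conjugating with the shift, because our maps are not known to be invertible and our solenoids need not be orientable. The use of leaves and bounded cancellation to study endomorphisms of free groups comes from \cite{bfh} and \cite{reynolds}. The link between entropy and the fundamental group is due to Manning (\cite{manning}) and Bowen (\cite{bowen2}), and the construction of attractors from inverse limits to Barge and Martin (\cite{bargemartin}) and Kato (\cite{kato}).

The paper is arranged as follows. Section \ref{sec:background} collects the facts about solenoids and shape that we use. In Section \ref{sec:stretch} we define the stretch of a self-map of $S$ and find its possible values. Section \ref{sec:attractors} associates such a map to an attractor. Theorem \ref{thm:intro} is proved in Section \ref{sec:entropy}, and Section \ref{sec:concluding} compares it with \eqref{eq:abs}. Two short appendices adapt the Manning--Bowen estimate and the Barge--Martin construction to our setting.

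\section{Some preliminaries} \label{sec:background}

\subsection{Dynamics} Let $f$ be a homeomorphism of a topological manifold. An attractor for $f$ is a set $K = \bigcap_{n \geq 0} f^n(N)$, where $N$ is compact and $f(N) \subseteq {\rm int}\ N$.

For a self-map $f$ of a compact metric space, two points are $(m,\epsilon)$--separated if their images under some $f^i$ with $0 \leq i \leq m$ are more than $\epsilon$ apart. Let $s_m(\epsilon)$ be the largest size of a set of pairwise $(m,\epsilon)$--separated points. Then $h(f) = \sup_{\epsilon} \limsup_m \frac{1}{m} \log s_m(\epsilon)$. We shall use that $h(f^n) = n h(f)$, and that the entropy does not change on passing to the non-wandering set or to the inverse limit (\cite{bowen1}).

\subsection{Williams solenoids} \label{subsec:solenoids} Let $\Gamma$ be a finite connected graph and let $g : \Gamma \longrightarrow \Gamma$ send vertices to vertices and edges to nontrivial edge paths. Let $M_{ee'}$ be the number of times that $g(e)$ runs over $e'$, in either direction. We assume:
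\begin{itemize}
    \item[(W1)] Every iterate of $g$ is locally injective on the interior of each edge.
    \item[(W2)] The matrix $M$ is primitive, with Perron eigenvalue $\lambda > 1$.
    \item[(W3)] Some iterate of $g$ maps a neighbourhood of each point into an arc.
\end{itemize}
We give the edges lengths $|e| \in \mathbb{Q}(\lambda)$ which form a Perron eigenvector of $M$, and take $g$ to have the constant slope $\lambda$. The distance in $\Gamma$ is written $d_{\Gamma}$.

The Williams solenoid defined by $g$ is $S := \{(x_0,x_1,\ldots) : g(x_{n+1}) = x_n\}$. We write $p_n(x) := x_n$ for its projections and $\sigma(x) := (g(x_0),x_0,x_1,\ldots)$ for its shift. Thus $p_n \sigma = g p_n$ and $p_0 \sigma^{-n} = p_n$. One has $h(\sigma) = h(g) = \log \lambda$.

Locally $S$ is the product of an interval and a Cantor set (\cite{williams1,williams2}). Its path components, the leaves, are injectively immersed lines. The projection $p_0$ sends each leaf to a bi-infinite reduced (that is, locally injective) path. We use it to measure length in the leaves, and write $\dist(x,y)$ for the resulting distance between two points of the same leaf. On each leaf $p_0$ lifts to an isometric embedding into the universal cover of $\Gamma$, which is a tree. The shift multiplies $\dist$ by $\lambda$.

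By a \emph{parametrization at $x$} we mean either of the two unit speed parametrizations of the leaf of $x$ which send $0$ to $x$. The set of all parametrizations is compact under uniform convergence on bounded intervals. We need the following standard properties.
\smallskip

(P1) There exist $j \geq 1$ and $\kappa > 0$ such that, if $p_{n+j}(x) = p_{n+j}(y)$, then suitable parametrizations at $x$ and $y$ have the same $p_n$--image on $[-\kappa \lambda^n,\kappa\lambda^n]$.

(P2) The finite subpaths of the $p_n$--images of leaves are exactly the subpaths of the paths $g^m(e)$. Each of them appears, possibly reversed, in the $p_n$--image of every sufficiently long arc of a leaf. In particular all leaves are dense.
\smallskip

Indeed, by (W3) the directions at a vertex fall into two classes, each of which is collapsed to a single direction by an iterate $g^j$. A leaf always passes from one class to the other, and this gives (P1). Property (P2) then follows from (W2).

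We call $S$ \emph{aperiodic} if no leaf has a periodic $p_0$--image. The only other possibility is an $n$--adic solenoid. To see this, suppose that a leaf runs periodically around a loop $w : \mathbb{S}^1 \longrightarrow \Gamma$ which is not a proper power. Then so do all leaves by (P2), and a long subpath determines a position on $w$. By (P1) some iterate factors as $g^N = w v$ with $v : \Gamma \longrightarrow \mathbb{S}^1$, and $S$ is the inverse limit of the expanding covering $vw$ of the circle.

\emph{From now on $S$ is aperiodic.} Then it has a third property:
\smallskip

(P3) There exists $R > 0$ such that, if parametrizations at $x$ and $y$ have the same $p_0$--image on $[-R\lambda^n,R\lambda^n]$, then $p_n(x) = p_n(y)$. In particular, if they have the same $p_0$--image on $\mathbb{R}$ then $x = y$.
\smallskip

This follows from Moss\'e's recognizability theorem (\cite{mosse1,mosse2}): if a primitive substitution has an aperiodic subshift, then each sequence in the subshift decomposes in only one way as the image of another sequence in the subshift. Apply it to the substitution that $g^2$ induces on oriented edges, which is either primitive or the disjoint union of two primitive ones. By compactness there is an $R_0$ such that the $p_0$--image of a parametrization at $x$ on $[-R_0,R_0]$ determines $p_2(x)$, and hence $p_1(x)$. Iterating gives (P3) with $R = R_0/(\lambda-1)$.

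\subsection{Shape and free groups} \label{subsec:shape} We refer to \cite{mardesicsegal} for shape theory. Two compacta have the same shape when the inverse sequences of ANRs associated with them are isomorphic in the pro-homotopy category. Homotopy equivalent compacta have the same shape. We do not use basepoints, so maps induce homomorphisms of fundamental groups only up to conjugation. We write $\simeq$ both for homotopy and for equality up to conjugation.

Let $F := \pi_1(\Gamma)$, fix an endomorphism $\varphi$ of $F$ induced by $g$, and set $F_n := \varphi^n(F)$. These subgroups decrease. Two classical facts about a free group of finite rank will be used:
\begin{itemize}
    \item The kernels of the powers of any endomorphism stabilize, because the ranks of the images do and free groups of finite rank are Hopfian.
    \item A finitely generated subgroup is never conjugate to a proper subgroup of itself. This is a consequence of M.~Hall's theorem (see \cite{stallings}).
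\end{itemize}

If $F_{n+1} = F_n$ for some $n$ then, for large $n$, $\varphi$ restricts to an automorphism of $F_n$. Since graphs are aspherical, $S$ then has the shape of a finite graph. Conversely, if $S$ has the shape of a finite graph then some $F_n$ is conjugate into $F_{n+1}$, and so equals it. Therefore $S$ fails to have the shape of a finite graph precisely when
\begin{equation} \label{eq:strict} \text{no $F_n$ is conjugate in $F$ to a subgroup of $F_{n+1}$.} \end{equation}

A finitely generated nontrivial subgroup of the fundamental group of a finite graph corresponds to a covering graph. This consists of a finite \emph{core} without vertices of valence one, with trees attached to it (\cite{stallings}). A bi-infinite reduced path which stays in a finite part of the cover lies in the core.

\section{The stretch of a self-map} \label{sec:stretch}

\subsection{Admissible maps} Any continuous self-map of $S$ sends leaves into leaves. We single out those which do so without much distortion.

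\begin{definition} A continuous map $U : S \longrightarrow S$ is \emph{admissible} if there is a $C \geq 1$ such that
\[C^{-1} \dist(x,y) - C \leq \dist(Ux,Uy) \leq C \dist(x,y) + C\]
whenever $x$ and $y$ lie in the same leaf. Two admissible maps are \emph{equivalent}, written $U \sim V$, if $Ux$ and $Vx$ always lie in the same leaf and $\sup_x \dist(Ux,Vx) < \infty$.
\end{definition}

Admissible maps are closed under composition, and composition respects equivalence. An admissible map sends each leaf onto a leaf. Since leaves are dense, it is surjective.

Fix $\epsilon_0 > 0$ smaller than a quarter of the length of each edge. Then two $\epsilon_0$--close maps into $\Gamma$ are homotopic, and two $\epsilon_0$--close paths have $\epsilon_0$--close lifts to the universal cover. The diameters of the fibres of $p_n$ tend to zero, so uniform continuity gives the following.
\smallskip

(P4) For each admissible $U$ there is an $n_U$ with this property: if two paths $\gamma,\gamma'$ in $S$ satisfy $p_n \gamma = p_n \gamma'$ for some $n \geq n_U$, then $p_0 U \gamma$ and $p_0 U \gamma'$ have $\epsilon_0$--close lifts.

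\begin{proposition} \label{prop:stretch} For each admissible map $U$ there is a number $\delta(U) > 0$ such that
\[\frac{\dist(Ux,Uy)}{\dist(x,y)} \longrightarrow \delta(U)\]
uniformly as $\dist(x,y) \rightarrow \infty$.
\end{proposition}
\begin{proof} For an arc $I$ of a leaf with endpoints $x,y$ put $D(I) := \dist(Ux,Uy)$. A quasi-isometry of the line is monotone up to a bounded error. Hence there is a $b$ such that $|D(I \cup I') - D(I) - D(I')| \leq b$ for all adjacent arcs $I$ and $I'$.

Call $I$ an $n$--tile of type $e$ if $p_n|_I$ runs once over the edge $e$. Its length is $\lambda^n |e|$. Let $v_n(e)$ be the value of $D$ on one such tile. By (P4), for $n \geq n_U$ its value on any other differs from $v_n(e)$ by at most $2\epsilon_0$. An $(n+1)$--tile of type $e$ is a union of $n$--tiles, $M_{ee'}$ of which have type $e'$. Therefore $v_{n+1} = M v_n + O(1)$. The matrices $\lambda^{-n}M^n$ converge to a projection onto the Perron eigenline, and the errors are summable after dividing by $\lambda^n$. So $\lambda^{-n} v_n(e) \rightarrow \delta |e|$ for some $\delta$ independent of $e$.

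Now split an arbitrary arc $I$ into $n$--tiles and two shorter end pieces. This shows that $D(I)/|I|$ differs from $\delta$ by at most $\eta_n + O(\lambda^n/|I|)$, where $\eta_n \rightarrow 0$ does not depend on $I$. The convergence follows, and $\delta \geq C^{-1} > 0$.
\end{proof}

We call $\delta(U)$ the \emph{stretch} of $U$. Clearly $\delta(UV) = \delta(U)\delta(V)$, and equivalent maps have the same stretch. The stretch of an affine homeomorphism is its factor; in particular $\delta(\sigma) = \lambda$.

\begin{proposition} \label{prop:equiv} For admissible maps $U$ and $V$ the following are equivalent: {\rm (a)} $U \sim V$, {\rm (b)} $U \simeq V$, {\rm (c)} $p_0 U \simeq p_0 V$.
\end{proposition}
\begin{proof} (a) $\Rightarrow$ (b). Move $Ux$ to $Vx$ at constant speed along their leaf. These paths have bounded length. If $x_k \rightarrow x$, any limit of the corresponding paths is a constant speed arc of a leaf from $Ux$ to $Vx$, and there is only one such arc. Hence the homotopy is continuous.

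(b) $\Rightarrow$ (c) is obvious.

(c) $\Rightarrow$ (a). By compactness, the tracks of the homotopy lift to sets of diameter at most some $b$. Restrict the homotopy to the leaf of $x$ and lift it. The lifts of $p_0U$ and $p_0V$ have as images two lines in a tree at a finite Hausdorff distance from each other, so these lines coincide. Let $z$ be the point in the leaf of $Ux$ which corresponds, on this line, to the lift of $p_0Vx$. Then $\dist(Ux,z) \leq b$, and $z = Vx$ by (P3).
\end{proof}

\subsection{The values of the stretch} The goal of this subsection is the following result.

\begin{theorem} \label{thm:rigidity} Let $S$ be an aperiodic Williams solenoid.
\begin{itemize}
    \item[(i)] For each admissible $U$ there are integers $s \geq 1$ and $r$ such that $U^s \sim \sigma^r$.
    \item[(ii)] If $\delta(U) > 1$, then $U$ is equivalent to an affine homeomorphism $A$ with $A^s = \sigma^r$. Moreover, $A$ is conjugate to the shift on the inverse limit of a self-map of a compact polyhedron.
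    \item[(iii)] The stretches of admissible maps form a cyclic group. Its generator $\mu > 1$ belongs to $\mathbb{Q}(\lambda)$ and has $\lambda$ as a power.
\end{itemize}
\end{theorem}

By (ii), this $\mu$ is also the least factor greater than $1$ of an affine homeomorphism. We state two lemmas, deduce the theorem from them, and then prove the lemmas. Write $U_n := \sigma^{-n} U \sigma^n$.

\begin{lemma} \label{lem:transversal} There is an integer $c$, depending only on $g$, with the following property. If $U$ is admissible and $\delta(U) \geq 1$, then for all large $n$
\[p_c(x) = p_c(y) \ \Longrightarrow \ d_{\Gamma}(p_0 U_n x, p_0 U_n y) \leq \epsilon_0 \lambda^{-n}.\]
\end{lemma}

\begin{lemma} \label{lem:finite} The admissible maps with stretch in $[1,\lambda]$ fall into finitely many equivalence classes.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}] (i) For each $i \geq 1$ pick an integer $r_i$ such that $\sigma^{-r_i}U^i$ has stretch in $[1,\lambda]$. By Lemma \ref{lem:finite} two of these maps are equivalent. Hence $U^s U^i \sim \sigma^r U^i$ for some $i,s \geq 1$ and $r \in \mathbb{Z}$. Since $U^i$ is surjective, $U^s \sim \sigma^r$.

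(ii) We have $\delta(U)^s = \lambda^r$, so $r > 0$. Also $U \sigma^r \sim U^{s+1} \sim \sigma^r U$, so there is a $b$ with $\dist(U_r x,Ux) \leq b$ for all $x$. Conjugating by $\sigma^{rn}$ gives
\[\dist(U_{r(n+1)}x,U_{rn}x) \leq b \lambda^{-rn}.\]
Thus $U_{rn}$ converges uniformly, along the leaves, to a continuous map $A \sim U$ which commutes with $\sigma^r$. By Proposition \ref{prop:stretch},
\[\dist(Ax,Ay) = \lim_n \lambda^{-rn} \dist(U\sigma^{rn}x,U\sigma^{rn}y) = \delta(U) \dist(x,y).\]
The maps $A^s$ and $\sigma^r$ are equivalent and both commute with $\sigma^r$. Conjugation by $\sigma^r$ therefore leaves $\sup_x \dist(A^sx,\sigma^rx)$ unchanged and also divides it by $\lambda^r$. Hence $A^s = \sigma^r$, and $A$ is an affine homeomorphism.

Apply Lemma \ref{lem:transversal} to $A^i$, $i \geq 0$, with $n \rightarrow \infty$ through multiples of $r$. It shows that $p_0 A^i$ is constant on the fibres of $p_c$, so
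\begin{equation} \label{eq:factor} p_0 A^i = u_i p_c \end{equation}
for a continuous map $u_i : \Gamma \longrightarrow \Gamma$. On each edge $u_i$ is locally injective with the constant slope $\delta(U)^i \lambda^c$.

Consider $\Pi := (p_0,p_0A,\ldots,p_0A^{s-1}) : S \longrightarrow \Gamma^s$. By \eqref{eq:factor} the set $Q := \Pi(S)$ is a piecewise linear image of $\Gamma$, and hence a compact polyhedron. The map
\[\psi(y_0,\ldots,y_{s-1}) := (y_1,\ldots,y_{s-1},g^r(y_0))\]
satisfies $\psi \Pi = \Pi A$. So $x \longmapsto (\Pi A^{-n}x)_{n \geq 0}$ maps $S$ to the inverse limit of $\psi|_Q$ and carries $A$ to the shift. It is injective because $p_0A^{-sn} = p_{rn}$. It is surjective by compactness, because each $\Pi A^{-n}$ maps $S$ onto $Q$.

(iii) The set of stretches is closed under products, contains $\lambda^{\pm 1}$, and meets $[1,\lambda]$ in a finite set. Its image in the circle $\mathbb{R}_{>0}/\lambda^{\mathbb{Z}}$ is then a finite subsemigroup, hence a finite cyclic group. So the set of stretches is generated by $\mu = \lambda^{1/q}$ for some $q \geq 1$.

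Let $A$ be given by (ii) with $\delta(A) = \mu$. Choose an arc of a leaf whose $p_c$--image starts and ends at the midpoint of the same edge, running in the same direction. This image is a closed reduced path, so its length $\ell$ lies in $\mathbb{Q}(\lambda)$. By \eqref{eq:factor} its image under $u_1$ is a closed reduced path of length $\mu \lambda^c \ell$, which also lies in $\mathbb{Q}(\lambda)$. Thus $\mu \in \mathbb{Q}(\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transversal}] Choose $c \geq j$ with $\kappa \lambda^{c-j} \geq 4R$. Suppose $p_c(x) = p_c(y)$ and put $x' := \sigma^n x$ and $y' := \sigma^n y$, so that $p_{n+c}(x') = p_{n+c}(y')$. By (P1) there are parametrizations $\gamma$ at $x'$ and $\gamma'$ at $y'$ with the same $p_{n+c-j}$--image on $[-4R\lambda^n,4R\lambda^n]$. For $n \geq n_U$, the paths $p_0U\gamma$ and $p_0U\gamma'$ have lifts which are $\epsilon_0$--close on this interval. These lifts run along two lines $L$ and $L'$ in a tree.

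Since $\delta(U) \geq 1$, for large $n$ the two ends of the interval go to points of $L$ which lie on opposite sides of the lift of $p_0Ux'$, at a distance of at least $2R\lambda^n$ from it. The line $L'$ passes within $\epsilon_0$ of both points, so it contains the segment between them except perhaps for a length $\epsilon_0$ at each end. In particular $L \cap L'$ contains a segment of radius $R\lambda^n$ centred at the lift of $p_0Uy'$.

Let $z$ be the point in the leaf of $Ux'$ that corresponds to this centre. Then $\dist(z,Ux') \leq \epsilon_0$, and $p_n(z) = p_n(Uy')$ by (P3). Hence $d_{\Gamma}(p_nUx',p_nUy') \leq \epsilon_0\lambda^{-n}$. This is the desired inequality, because $p_0 U_n = p_n U \sigma^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}] Let $\epsilon := \epsilon_0/(10\lambda)$. Take one $c$--tile of each type and an $\epsilon$--net in each of them, and let $D \subseteq S$ be the union of these nets. For every $x \in S$ there is then a $y$ with $p_c(y) = p_c(x)$ and $\dist(y,D) \leq \epsilon$. Partition $\Gamma$ into $k$ sets of diameter at most $\epsilon$.

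Consider a finite family of more than $k^{|D|}$ admissible maps with stretch in $[1,\lambda]$. By Proposition \ref{prop:stretch} each member $U$ satisfies $\dist(Ux,Uy) \leq 2\lambda \dist(x,y) + C_U$ for some constant $C_U$. Consequently
\[\dist(U_nx,U_ny) \leq 2\lambda \dist(x,y) + C_U \lambda^{-n}.\]
Fix $n$ so large that, for every member, Lemma \ref{lem:transversal} applies and $(C_U + \epsilon_0)\lambda^{-n} \leq \epsilon$. By the pigeonhole principle there are two members $U$ and $V$ such that $p_0U_n$ and $p_0V_n$ are $\epsilon$--close on $D$. On the whole of $S$ they then differ by at most $\epsilon + 2(2\lambda\epsilon + \epsilon) < \epsilon_0$, so they are homotopic. Proposition \ref{prop:equiv} gives $U_n \sim V_n$, and hence $U \sim V$. So there are at most $k^{|D|}$ classes.
\end{proof}

\section{Attractors with the shape of a solenoid} \label{sec:attractors}

In this section $S$ is aperiodic and satisfies \eqref{eq:strict}, and $K$ is an attractor for $f$ with the shape of $S$. We shall construct from $f$ an admissible self-map of $S$ and show that its stretch exceeds $1$.

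\subsection{An algebraic model} Let $N$ be as in the definition of an attractor. The set $K$ is connected, because $S$ is. Let $W$ be the component of ${\rm int}\ N$ which contains it. Then $\overline{W}$ is compact, $f(\overline{W}) \subseteq W$, and the sets $f^m(W)$ form a neighbourhood basis of $K$. So the shape of $K$ is represented by the inverse sequence whose terms all equal $W$ and whose bonding maps all equal $f$. Let $J := \pi_1(W)$ and let $\theta$ be an endomorphism of $J$ induced by $f$.

\begin{proposition} \label{prop:model} There exist a finitely generated subgroup $H \subseteq F$ containing some $F_{n_1}$, an injective endomorphism $\tau$ of $H$, and a homomorphism $\chi : J \longrightarrow H$ such that:
\begin{itemize}
    \item[(i)] Every $\tau^m(H)$ contains an $H$--conjugate of some $F_n$ with $n \geq n_1$, and every such $F_n$ contains an $H$--conjugate of some $\tau^m(H)$.
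    \item[(ii)] $\chi \theta = \tau \chi$, and $\chi(J)$ contains some $\tau^m(H)$.
\end{itemize}
\end{proposition}
\begin{proof} The inverse sequences $(J,\theta)$ and $(F,\varphi)$ are isomorphic, with homomorphisms taken up to conjugation. In particular $\theta^k \simeq \beta \alpha$ for some $k \geq 1$, $\alpha : J \longrightarrow F$ and $\beta : F \longrightarrow J$. Then
\[\ker \left((\alpha\beta)^{n-1}\alpha\right) \subseteq \ker \theta^{kn} \subseteq \ker \left((\alpha\beta)^n\alpha\right).\]
The kernels of the powers of $\alpha\beta$ stabilize, and therefore so do those of $\theta$. Thus $\theta$ is injective on some $\theta^{m_0}(J)$.

Since $f(W)$ has compact closure in the manifold $W$, the group $\theta(J)$ lies in a finitely generated subgroup $J_0$ of $J$. The group $J' := \theta^{m_0}(J_0)$ is finitely generated, contains $\theta^{m_0+1}(J)$, and is mapped injectively into itself by $\theta$. Likewise $\varphi$ is injective on some $F' := F_{n_0}$. The sequences $(J',\theta)$ and $(F',\varphi)$ are isomorphic to the original ones, hence to each other. This means that there are homomorphisms $\alpha_i : J' \longrightarrow F'$ and $\beta_i : F' \longrightarrow J'$, for $i \geq 0$, with
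\[\alpha_i \beta_i \simeq \varphi^{l_i} \quad \text{and} \quad \beta_i \alpha_{i+1} \simeq \theta^{k_i}, \qquad k_i, l_i \geq 1.\]
In particular $\alpha_1$ is injective. After composing it with an inner automorphism of $F'$ we may assume that $\alpha_1\beta_1 = \varphi^{l_1}$.

Set $H := \alpha_1(J')$, $n_1 := n_0 + l_1$, $\tau := \alpha_1 \theta \alpha_1^{-1}$ and $\chi := \alpha_1 \theta^{m_0+1}$. Then (ii) holds. For (i) consider the decreasing chain
\[H = \alpha_1(J') \supseteq \alpha_1\beta_1(F') \supseteq \alpha_1\beta_1\alpha_2(J') \supseteq \alpha_1\beta_1\alpha_2\beta_2(F') \supseteq \ldots\]
The term ending in $\beta_i(F')$ is conjugate to $F_{n_0+l_1+\ldots+l_i}$ by an element of $F_{n_1} \subseteq H$. The term ending in $\alpha_{i+1}(J')$ is conjugate to $\tau^{k_1+\ldots+k_i}(H)$ by an element of $H$.
\end{proof}

For subgroups of $H$ we write $G \prec G'$ if $G'$ contains an $H$--conjugate of $G$. This relation is transitive and is preserved by $\tau$. So part (i) of the proposition implies:
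\begin{itemize}
    \item[(T1)] For every $n \geq n_1$ there is an $n'$ with $F_{n'} \prec \tau(F_n)$.
    \item[(T2)] For every $n' \geq n_1$ we have $\tau(F_n) \prec F_{n'}$ for all large $n$.
\end{itemize}

Let $X$ be the core of the cover of $\Gamma$ which corresponds to $H$. It comes with an immersion $\iota : X \longrightarrow \Gamma$, by which we pull back the lengths of the edges. Since $F_{n_1} \subseteq H$, the map $g^{n_1}$ has a lift $v$ to this cover which induces $\varphi^{n_1} : F \longrightarrow H$. Every edge of $\Gamma$ lies on the image of a leaf, and $v$ sends that image to a bi-infinite reduced path. Hence $v(\Gamma) \subseteq X$. Define
\[\rho := v p_{n_1} : S \longrightarrow X, \qquad \text{so that } \iota \rho = p_0.\]
Finally, let $t : X \longrightarrow X$ be a piecewise linear map which induces $\tau$ and sends vertices to vertices.

\subsection{Recovering the leaves} Since $\tau$ is injective, $t$ lifts to a quasi-isometric embedding of the universal cover of $X$ into itself. Consequently (bounded cancellation, \cite{cooper}) there is a $B$ such that the image of each line lies within distance $B$ of a unique line. For a finite or bi-infinite reduced path $\gamma$ in $X$ let $[t\gamma]$ be the reduced path obtained by tightening $t\gamma$. Then:
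\begin{itemize}
    \item[(B)] If $\gamma$ is a finite subpath of a bi-infinite reduced path $L$, then $[t\gamma]$, with a length $B$ removed from each end, is a subpath of $[tL]$.
\end{itemize}

\begin{proposition} \label{prop:leaves} If $L$ is the $\rho$--image of a leaf, then so is $[tL]$.
\end{proposition}
\begin{proof} Let $\mathcal{L}$ be the set of finite subpaths, in either direction, of the $\rho$--images $L$ of leaves. Let $\mathcal{L}'$ be the corresponding set for the paths $[tL]$.
\smallskip

{\it Claim.} $\mathcal{L} \cap \mathcal{L}'$ contains arbitrarily long paths.

{\it Proof of claim.} Let $E$ be the number of edges of $\Gamma$. For $n \geq n_1$ let $\hat{Z}_n$ be the cover of $X$ which corresponds to $\tau(F_n)$, and let $Z_n$ be its core. Its rank is at most $E$. So $Z_n$ is the union of at most $3E$ \emph{branches}, by which we mean the pieces into which it is cut by its vertices of valence at least $3$ (or by any one vertex, if $Z_n$ is a circle). We are going to cover a long branch in two different ways.

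The map $t v g^{n-n_1}$ lifts to a map $\Gamma \longrightarrow \hat{Z}_n$ which is surjective on fundamental groups. It remains so after tightening it on each edge, and then its image must contain the core. The paths $v g^{n-n_1}(e)$ belong to $\mathcal{L}$ by (P2). So by (B), $Z_n$ is covered by $E$ reduced paths each of which, apart from a length $B$ at each end, projects to an element of $\mathcal{L}'$.

By (T1) there is an $n'$ such that $v g^{n'-n_1}$ also lifts to $\hat{Z}_n$. Let $Y_n$ be the image of this lift. It is covered by $E$ reduced paths which project to elements of $\mathcal{L}$. It is a finite graph and a union of bi-infinite reduced paths, so it is a union of branches of $Z_n$. Viewed as a graph immersed in $X$, it determines a subgroup of $H$ up to conjugation, and
\[F_{n'} \prec \pi_1(Y_n) \prec \tau(F_n).\]

The number of edges of $Y_n$ tends to infinity. Otherwise a single immersed graph $Y$ would occur as $Y_n$ for infinitely many $n$. The first of these gives an $n'$ with $F_{n'} \prec \pi_1(Y)$. A sufficiently late one gives $\pi_1(Y) \prec F_{n'+1}$, by (T2). Together they contradict \eqref{eq:strict}.

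Hence $Y_n$ contains a branch $I_n$ whose length tends to infinity. A reduced path in $\hat{Z}_n$ cannot return to the core after leaving it, and cannot turn back inside a branch. So it either crosses $I_n$ completely or covers at most two subintervals of it, each by a subpath. The second covering therefore provides a subinterval of $I_n$ of length at least $|I_n|/(2E)$ which projects to an element of $\mathcal{L}$. The first provides, inside this one, a subinterval of length at least $|I_n|/(2E)^2 - 2B$ which projects to an element of $\mathcal{L}'$. $\blacksquare$
\smallskip

Let $\gamma' \in \mathcal{L}'$. There is a $\gamma \in \mathcal{L}$ such that $\gamma'$ lies in $[t\gamma]$ at a distance greater than $B$ from its ends. By (P2), $\gamma$ or its reverse recurs with uniformly bounded gaps along every $L$. By (B), $\gamma'$ or its reverse then recurs with uniformly bounded gaps along every $[tL]$. In particular it appears in every sufficiently long element of $\mathcal{L}'$, and the claim gives $\gamma' \in \mathcal{L}$.

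Thus every finite subpath of $[tL]$ is the $\rho$--image of an arc of a leaf. Since the set of parametrizations is compact, $[tL]$ is the $\rho$--image of a leaf.
\end{proof}

\begin{proposition} \label{prop:U} There is an admissible map $U$ with $\rho U \simeq t \rho$, and it satisfies $\delta(U) > 1$.
\end{proposition}
\begin{proof} Given $x \in S$, lift the $\rho$--image $L$ of its leaf to the universal cover of $X$. Apply the lift of $t$ to the point which corresponds to $x$, and project the result to the nearest point of the lift of $[tL]$. This marks a point on $[tL]$. By Proposition \ref{prop:leaves}, the marked path is the $\rho$--image of a parametrization at some point of $S$. That point is unique by (P3), since $\iota\rho = p_0$. Call it $Ux$.

Suppose $x_k \rightarrow x$. Suitable parametrizations at the $x_k$ converge to one at $x$. By (B) the marked paths of the $x_k$ then converge, uniformly on bounded intervals, to that of $x$. So (P3) forces every limit point of $Ux_k$ to equal $Ux$, and $U$ is continuous. It is admissible because $\rho$ lifts isometrically on leaves, $t$ lifts to a quasi-isometric embedding, and the projection moves points by at most $B$. Sliding each point along the segment that joins it to its projection gives $t\rho \simeq \rho U$.

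Suppose that $\delta(U) \leq 1$. By Theorem \ref{thm:rigidity}.(i) we have $U^s \sim \sigma^{-r}$ with $s \geq 1$ and $r \geq 0$. Proposition \ref{prop:equiv} gives $U^s\sigma^r \simeq {\rm Id}$, and hence $t^s \rho \sigma^r \simeq \rho$. In other words,
\[t^s v g^r p_{n_1} \simeq v p_{n_1}.\]
A homotopy between maps from an inverse limit to a polyhedron already exists at some finite stage. So $t^s v g^{r+k} \simeq v g^k$ for some $k$, and by induction
\[t^{si} v g^{ri+k} \simeq v g^k \quad \text{for every } i \geq 1.\]
On fundamental groups this implies $F_{n_1+k} \prec \tau^{si}(H)$ for every $i$. But $\tau^{si}(H) \prec F_{n_1+k+1}$ for large $i$ by Proposition \ref{prop:model}.(i), contradicting \eqref{eq:strict}.
\end{proof}

\section{The entropy of solenoidal attractors} \label{sec:entropy}

Two more facts are needed, both essentially known. They are proved in the appendices. For an element $z$ of the fundamental group of a finite metric graph, let $|z|$ be the length of the reduced based loop that represents it.

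\begin{lemma} \label{lem:bowen} Let $J$ and $\theta$ be as in Section \ref{sec:attractors} and let $\chi : J \longrightarrow \pi_1(X)$ be a homomorphism. Then for every $y \in J$
\[\limsup_{m \rightarrow \infty} \frac{1}{m} \log \left(1+|\chi\theta^m(y)|\right) \leq h(f|_K).\]
\end{lemma}

\begin{lemma} \label{lem:realize} Let $\psi$ be a self-map of a compact polyhedron $Q$. The shift on the inverse limit of $\psi$ is conjugate to the restriction of a homeomorphism of a sphere to an attractor.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:intro}] By Subsections \ref{subsec:solenoids} and \ref{subsec:shape}, $S$ is aperiodic and satisfies \eqref{eq:strict}. The assertions about $\mu$ are contained in Theorem \ref{thm:rigidity}.

(i) Let $U$ be given by Proposition \ref{prop:U}. Since $\delta(U) > 1$, Theorem \ref{thm:rigidity}.(iii) gives $\delta(U) \geq \mu$.

Choose a maximal tree in $X$ and let $z_1,\ldots,z_k$ be the corresponding basis of $H$. Let $t_m : X \longrightarrow X$ collapse this tree to the basepoint and send the remaining edges linearly to the reduced loops $\tau^m(z_i)$. Then $t_m \simeq t^m$, and the Lipschitz constant $\Lambda_m$ of $t_m$ is at most a fixed multiple of $\max_i |\tau^m(z_i)|$. By Proposition \ref{prop:model}.(ii) there are an $m_1$ and elements $y_i \in J$ such that $\tau^{m+m_1}(z_i) = \chi\theta^m(y_i)$ for all $m$. So Lemma \ref{lem:bowen} gives
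\[\limsup_{m \rightarrow \infty} \frac{1}{m} \log \Lambda_m \leq h(f|_K).\]

On the other hand $\rho U^m \simeq t_m \rho$. Lifting this homotopy along a leaf shows that
\[\dist(U^mx,U^my) \leq \Lambda_m \dist(x,y) + C_m\]
for some constant $C_m$. Letting $\dist(x,y) \rightarrow \infty$ we obtain $\delta(U)^m \leq \Lambda_m$. Therefore $h(f|_K) \geq \log \delta(U) \geq \log \mu$.

(ii) Theorem \ref{thm:rigidity}.(ii) provides an affine homeomorphism $A$ with factor $\mu$ and $A^s = \sigma^r$. Then $\mu^s = \lambda^r$, so $h(A) = \frac{r}{s}\log \lambda = \log \mu$. Since $A$ is conjugate to the shift on the inverse limit of a self-map of a compact polyhedron, Lemma \ref{lem:realize} realizes it as the dynamics on an attractor.
\end{proof}

We can now answer the question in \cite{abs}.

\begin{example} \label{ex:bs} Let $S$ be the Barge--Swanson solenoid, given by $a \mapsto abba$ and $b \mapsto aba$. Here
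\[M = \begin{pmatrix} 2 & 2 \\ 2 & 1 \end{pmatrix} \quad \text{and} \quad \lambda = \frac{3+\sqrt{17}}{2}.\]
Since $\det M = -2$, the group $\check{H}^1(S;\mathbb{Z})$ has rank $2$ and is not finitely generated. So $S$ is not an $n$--adic solenoid and does not have the shape of a finite graph.

Write $\lambda = \mu^q$. Then $\mu$ is an algebraic integer in $\mathbb{Q}(\sqrt{17})$, and its norm is an integer whose $q$th power is $-2$. Hence $q = 1$. Thus every attractor with the shape of $S$ has entropy at least $\log \frac{3+\sqrt{17}}{2}$, and the shift attains this value. In particular the bound $(\log 2)/2$ is not sharp.
\end{example}

\section{Concluding remarks} \label{sec:concluding}

\subsection{} The gap between \eqref{eq:abs} and the true value of $e(S)$ cannot be closed by any invariant of the cohomology groups.

\begin{example} Consider $a \mapsto a^3b^2$, $b \mapsto ab$. Its matrix has determinant $1$, so $S$ has the \v{C}ech cohomology of a wedge of two circles, which is an attractor with zero entropy.

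The endomorphism $\varphi$ is injective, because $a^3b^2$ and $ab$ do not commute. It is not surjective: under $a \mapsto (123)$, $b \mapsto (12)$ the group $F$ maps onto the symmetric group on three letters, while $F_1$ maps onto a subgroup of order $2$. Hence $F_{n+1} \neq F_n$ for all $n$, and Theorem \ref{thm:intro} applies. The expansion constant $2+\sqrt{3}$ is the fundamental unit of $\mathbb{Q}(\sqrt{3})$, so it is not a proper power. Therefore $e(S) = \log(2+\sqrt{3})$.
\end{example}

The $n$--adic solenoids are genuine exceptions to the theorem. The $12$--adic solenoid has $\lambda = 12$ but supports attracting dynamics of entropy $\log 6$, being homeomorphic to the $6$--adic one. By contrast, the solenoid of $a \mapsto a^{11}b$, $b \mapsto ab^{11}$ also has $\lambda = 12$, and Theorem \ref{thm:intro} gives $e(S) = \log 12$.

\subsection{} Our argument is one--dimensional in an essential way. Proposition \ref{prop:leaves} rests on the fact that a large core graph of bounded rank contains a long branch, and we know of no substitute for this among branched manifolds of higher dimension.
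\smallskip

{\it Question. What is $e(S)$ when $S$ is an expanding attractor of dimension at least two?}

\appendix

\section{The Manning--Bowen estimate}

We prove Lemma \ref{lem:bowen} following \cite{manning} and \cite{bowen2}. The set $C := f(\overline{W})$ is a compact subset of $W$ and $f(C) \subseteq C$. The non-wandering set of $f|_C$ lies in $K$, so $h(f|_C) = h(f|_K)$. Since $X$ is aspherical, $\chi$ is induced by a based map $w : W \longrightarrow X$.

Using the compactness of $C$ and the local contractibility of $W$, choose $\epsilon_1 > \epsilon_2 > \epsilon > 0$ so that the following hold for paths in $W$ which meet $C$:
\begin{itemize}
    \item[(a)] Loops of diameter less than $2\epsilon_1$ are null-homotopic in $W$.
    \item[(b)] If $\gamma$ has diameter less than $\epsilon_2$, then $f\gamma$ has diameter less than $\epsilon_1$, and the lifts of $w\gamma$ to the universal cover of $X$ have diameter less than $1$.
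    \item[(c)] Points of $C$ at distance at most $\epsilon$ are joined by a path of diameter less than $\epsilon_2$.
\end{itemize}
Call a path \emph{small} if its diameter is less than $\epsilon_2$.

Suppose that the endpoints of a small path $\gamma$ in $C$ are not $(m,\epsilon)$--separated. Then $f^i\gamma$ is homotopic to a small path, relative to its endpoints, for each $i \leq m$. This follows by induction: if $f^i \gamma$ is homotopic to a small path $\gamma_i$ and $\gamma_{i+1}$ is given by (c), then $f\gamma_i$ and $\gamma_{i+1}$ form a loop which is null-homotopic by (a) and (b). In particular the endpoints of a lift of $wf^m\gamma$ are less than $1$ apart.

Now let $\gamma$ be any small path in $C$, and suppose that the endpoints of a lift of $wf^m\gamma$ are at distance $D$. This lift covers the segment between its endpoints, so it passes through at least $D$ points at mutual distances at least $1$. By the previous paragraph applied to subpaths, the corresponding points of $\gamma$ are pairwise $(m,\epsilon)$--separated. Hence $D \leq s_m(\epsilon)$, where $s_m$ refers to $f|_C$.

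Let $\gamma$ be a loop representing $y$, and let $\eta$ be the path from the basepoint to its image which defines $\theta$. Then $\theta^m(y)$ is represented by $\eta_m \cdot f^m\gamma \cdot \eta_m^{-1}$, where $\eta_m := \eta \cdot f\eta \cdots f^{m-1}\eta$. The paths $f\gamma$ and $f\eta$ lie in $C$ and are concatenations of finitely many small paths. Therefore $|\chi\theta^m(y)| \leq {\rm const} \cdot (m+1)\, s_m(\epsilon)$, and the lemma follows.

\section{Inverse limits as attractors}

We prove Lemma \ref{lem:realize} by the method of \cite{bargemartin} and \cite{kato}. Embed $Q$ as a polyhedron in some $\mathbb{R}^k$ and extend $\psi$ to a continuous map $\bar{\psi} : \mathbb{R}^k \longrightarrow \mathbb{R}^k$. Let $N$ be a regular neighbourhood of $Q$, and let $B$ be a closed ball about the origin which contains $Q$.

Since $N$ is a mapping cylinder neighbourhood, there is a uniform limit $R_1$ of homeomorphisms of $\mathbb{R}^k$, all equal to the identity outside a fixed compact set, which retracts $N$ onto $Q$. Similarly let $R_2$ collapse $B$ to the origin. Put
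\[R := R_1 \times R_2, \qquad T(x,y) := (y + \bar{\psi}(x),x), \qquad \Psi := R \circ T \circ R.\]
The map $T$ is a homeomorphism of $\mathbb{R}^{2k}$, so $\Psi$ extends to a uniform limit of homeomorphisms of the sphere $\mathbb{S}^{2k}$. By Brown's theorem (\cite{brown}), the inverse limit of such a map is homeomorphic to $\mathbb{S}^{2k}$. Let $f$ be its shift.

For $(x,y) \in N \times B$ we have $\Psi(x,y) = (\psi(R_1x),0)$. Hence $f$ maps the compact set of sequences $(z_0,z_1,\ldots)$ with $z_0 \in N \times B$ into its interior. The resulting attractor consists of the sequences all of whose terms lie in $N \times B$, and therefore in $Q \times \{0\}$. This is the inverse limit of $\psi$, and $f$ acts on it as the shift.

\end{document}
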